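\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tc}{{\sf TC}}

\begin{document}

\title{Parametrised motion planning among solid obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study parametrised topological complexity when robots and obstacles are solid bodies. Passages between obstacles can then open and close, and the configuration spaces no longer form a fibration. For $n$ unit balls moving in 3-space among $m$ unit balls with variable positions, we show that the complexity is $4n+3m+O(1)$ once $m/n$ exceeds an absolute constant; for points it is known to be $2n+m-1$. Thus each degree of freedom of the environment requires an additional rule. The plane is different: for one robot and $m$ connected obstacles of arbitrary variable shapes the complexity is at most $m$, and for discs it equals $m$.
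\end{abstract}

\keywords{parametrised topological complexity, solid obstacles, hard spheres, flow polytope, conformal slit map}
\subjclass[2020]{55M30, 55R80, 68T40, 30C20}

\maketitle

\section{Introduction}

A motion planning algorithm tells a mechanical system how to pass from one state to another without collisions; see \cite{Lat} for background. As a rule its output cannot depend continuously on its input. Farber's topological complexity \cite{Fa03} counts the continuous rules from which such an algorithm has to be assembled.

Cohen, Farber and Weinberger \cite{CFW1} made the environment a part of the input and called the resulting invariant the parametrised topological complexity. For $n$ robots and $m\ge 2$ obstacles, all represented by points, they found the value $2n+m-1$ in 3-space \cite{CFW1} and $2n+m-2$ in the plane \cite{CFW2}. Explicit algorithms appear in \cite{FW}. Sequential, multi-task and symmetric versions are studied in \cite{FP}, \cite{DPS}, \cite{AD}.

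The multi-robot computations in these papers concern points. As noted in \cite{CFW1}, convex bodies can be replaced by points under certain conditions. The replacement fails when obstacles come close to each other. Consider a vehicle in a room with two doorways, each of which may be narrowed by the surrounding objects. As the objects shift, the first doorway may become impassable after the second has opened. At some moment the planner has to change its mind, although nothing has travelled around a loop. This source of discontinuity has no counterpart for points.

In this paper we determine how much it costs. We keep the definition of \cite{CFW1}, except that the algorithm is asked for a motion only when one exists. Our main result is proved in Sections \ref{sec:cage} and \ref{sec:many}:

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $T(n,m)$ be the parametrised topological complexity of collision-free motion in $\R^3$ of $n\ge1$ balls of radius $\rho>0$ among $m\ge 1$ disjoint balls of radius $\sigma$ with variable positions, where $0\le\sigma\le\rho$. Then
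\begin{equation}\label{eq:main1}
2n+3m-C\ \le\ T(n,m)\ \le\ 4n+3m .
\end{equation}
If $m\ge Cn$, then
\begin{equation}\label{eq:main2}
4n+3m-C\ \le\ T(n,m)\ \le\ 4n+3m .
\end{equation}
\end{theorem}

In comparison with the formula $2n+m-1$, the cost of a robot doubles and the cost of an obstacle triples. An obstacle has only three coordinates, so its cost is as large as it could be. The theorem allows $\sigma=0$: it is enough that the robots have positive size.

One might expect an obstacle in the plane to cost two. In fact it costs one, however many parameters are needed to describe its shape:

\begin{theorem}\label{thm:plane}
Let a compact connected robot move by translations in the plane among $m\ge1$ compact connected obstacles. The obstacles may overlap, and their positions and shapes may depend continuously on a point of any metrisable space. Then the parametrised topological complexity is at most $m$. For a disc moving among $m$ disjoint equal discs with variable positions it equals $m$.
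\end{theorem}

No such bound holds in 3-space. There the complexity can grow quadratically in $m$ for convex obstacles of variable shape, and it is unbounded for a single connected obstacle; see Example \ref{ex:sieve}.

The lower bound in Theorem \ref{thm:main} comes from a contractible family of environments, on which cohomology classes of positive degree vanish. We build a cage whose obstacles control three independent gates each. We then apply a degree argument, in the style of Knaster, Kuratowski and Mazurkiewicz \cite{KKM}, to the polytope of flows through the gates. A related connection between paths, cycles and dimension occurs for the path ideals of graphs \cite{Moh}. Theorem \ref{thm:plane} uses the streamlines of an ideal fluid, a familiar device in robot navigation \cite{WM}. Configuration spaces of solid bodies in a \emph{fixed} container are studied in \cite{BBK}, \cite{AKM}. We know of no earlier sharp estimate of the parametrised complexity in a setting where obstacles can close passages.

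We do not determine the additive constant in Theorem \ref{thm:main}, nor the coefficient of $n$ when $n$ is much larger than $m$. The cases of robots smaller than the obstacles in 3-space, and of several solid robots in the plane, also remain open.

\section{Parametrised motion planning}\label{sec:def}

Let $B$ be a metrisable space of environments, let $E\subset B\times\R^N$ be an \emph{open} subset, and let $p\colon E\to B$ be the projection. The fibre $X_b=p^{-1}(b)\subset \R^N$ is the set of collision-free states in the environment $b$. It may be disconnected, and its topology may vary with $b$.

Write $E^I_B$ for the space of paths in $E$ that stay in one fibre, and $E\times_BE$ for the space of triples $(b,x,y)$ with $x,y\in X_b$. Consider the endpoint map
\[
\Pi\colon E^I_B\to E\times_BE .
\]
Its image $W$ is the space of \emph{feasible inputs}. A \emph{rule} on a subset of $W$ is a continuous section of $\Pi$ over that subset.

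\begin{definition}\label{def:tc}
The parametrised topological complexity $\tc[p\colon E\to B]$ is the least $k$ such that $W$ has a cover by $k+1$ open sets, each carrying a rule.
\end{definition}

If $p$ is a fibration with path-connected fibres, then $W=E\times_BE$ and this is Definition 4.1 of \cite{CFW1}. Covering numbers of maps which are not fibrations go back to Smale \cite{Sm}. A version for general fibrewise spaces, without the restriction to feasible inputs, is treated in \cite{GC2}.

\begin{example}\label{ex:balls}
For $n$ robots of radius $\rho$ and $m$ obstacles of radius $\sigma$ in $\R^k$, let $B$ consist of the tuples of centres $(o_1,\dots,o_m)$ with $|o_i-o_j|>2\sigma$ for $i\ne j$. The fibre consists of the tuples $(z_1,\dots,z_n)$ with
\[
|z_a-o_i|>\rho+\sigma,\qquad |z_a-z_{a'}|>2\rho\quad (a\ne a').
\]
For $k=3$ the complexity of this family is $T(n,m)$.
\end{example}

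\begin{example}\label{ex:shapes}
Let $K_1(b),\dots,K_m(b)\subset\R^k$ be nonempty compact connected sets, continuous in $b\in B$ for the Hausdorff metric, and put $X_b=\R^k\smallsetminus\bigcup_i K_i(b)$. This describes a point robot. A compact connected robot $S$ moving by translations gives a family of the same kind, with $K_i(b)$ replaced by the set of differences $K_i(b)-S$.
\end{example}

\section{Open covers and partitions}

For fibrations of ANRs, open covers can be replaced by arbitrary partitions \cite{GC1}; see also \cite[Proposition 4.7]{CFW1}. In our setting the same conclusion follows from the openness of $E$.

\begin{prop}\label{prop:partition}
If a subset $F\subset W$ carries a rule, then so does some open neighbourhood of $F$. Hence $\tc[p\colon E\to B]$ is the least $k$ such that $W$ can be partitioned into $k+1$ sets carrying rules.
\end{prop}

\begin{proof}
Write a path from $x$ to $y$ as $(1-t)x+ty+\eta(t)$, where $\eta$ lies in the Banach space $L$ of paths in $\R^N$ vanishing at both ends. The pairs $((b,x,y),\eta)$ for which this path lies in $X_b$ form an open subset $\mathcal G$ of $(E\times_BE)\times L$. A rule on $F$ is a continuous map $\eta\colon F\to L$ with graph in $\mathcal G$.

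Fix a metric on $E\times_BE$, and denote open balls by $D(\cdot,\cdot)$. For $a\in F$ choose $0<\delta_a<\epsilon_a$ such that
\[
D(a,\epsilon_a)\times D(\eta(a),\epsilon_a)\subset\mathcal G,\qquad
\eta\bigl(F\cap D(a,2\delta_a)\bigr)\subset D(\eta(a),\epsilon_a).
\]
Let $\{t_a\}$ be a locally finite partition of unity on $U=\bigcup_a D(a,\delta_a)$ subordinate to these balls, and put $\eta'(w)=\sum_a t_a(w)\eta(a)$. Given $w$, choose among the indices with $t_a(w)>0$ one with the largest $\delta_a$. All the other such indices lie in $D(a,2\delta_a)$. By convexity $\eta'(w)\in D(\eta(a),\epsilon_a)$, so $(w,\eta'(w))\in\mathcal G$. Thus $\eta'$ is a rule on $U$.
\end{proof}

\section{Upper and lower bounds}

The upper bound uses cell decompositions, as in the work of Schwartz and Sharir \cite{SS}. We need two facts from \cite[Chapter 9]{BCR}. First, by Hardt's theorem, the target of a continuous semi-algebraic map has a finite semi-algebraic partition over each member of which the map is a trivial bundle. Secondly, any finite semi-algebraic partition has a finite refinement into cells homeomorphic to open cubes, such that the closure of each cell meets no other cell of equal or higher dimension.

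\begin{prop}\label{prop:upper}
The family of Example \ref{ex:balls} satisfies
\[
\tc[p\colon E\to B]\le 2(k-1)n+km .
\]
\end{prop}

\begin{proof}
Let $q\colon E\times_BE\to T=B\times(\R^{k-1})^{2n}$ forget the last coordinate, the height, of each of the $2n$ robot positions. On a fibre of $q$, each non-vacuous constraint has the form $|h-h'|>c$ with $c\ge0$, where $h$ is one of the heights and $h'$ is another height or a constant. Such a constraint defines two disjoint open half-spaces. Therefore every component of a fibre of $q$ is convex.

Decompose $T$ into cells as above, so that $q$ is trivial over each cell $\tau$ and $p$ is trivial over the image of $\tau$ in $B$. A component $V$ of $q^{-1}(\tau)$ is then homeomorphic to the product of $\tau$ and a convex set, and so is contractible. Over $V$ the map $\Pi$ is a Hurewicz fibration, because $p$ is trivial there. Hence either $V$ misses $W$, or $V\subset W$ and $V$ carries a rule.

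Let $F_j$ be the union of the components $V\subset W$ lying over $j$-dimensional cells. Each of them is open in $F_j$, so $F_j$ carries a rule. The sets $F_0,\dots,F_{\dim T}$ partition $W$, and Proposition \ref{prop:partition} applies.
\end{proof}

The next statement combines a degree argument with the cup-product argument of Schwarz \cite{Sch}. In applications $\Gamma$ is a set of gates, $f_e$ measures how far the gate $e$ is open, and $\Phi_e$ counts the crossings of $e$ by a path.

\begin{prop}\label{prop:lower}
Let $\Gamma$ be a finite set and $A\subset\R^\Gamma$ an affine subspace. Assume that $P=A\cap[0,\infty)^\Gamma$ is compact and contains a point with all coordinates positive. Let $Z$ be a finite polyhedron, let $\iota\colon P\times Z\to W$ be continuous, and put
\[
\mathcal P=\{(f,z,\gamma)\in P\times Z\times E^I_B \mid \Pi(\gamma)=\iota(f,z)\}.
\]
Suppose that:
\begin{enumerate}
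\item[(a)] there is a locally constant map $\Phi\colon\mathcal P\to A\cap\Z^\Gamma$ such that $\Phi_e(f,z,\gamma)=0$ whenever $f_e=0$;
\item[(b)] there are classes $u_1,\dots,u_c\in H^*(Z;\Q)$ with nonzero product, each of which pulls back to zero on $\mathcal P$.
\end{enumerate}
Then $\tc[p\colon E\to B]\ge\dim A+c$.
\end{prop}

\begin{proof}
Put $d=\dim A$ and $Y=P\times Z$. If the claim fails, then $Y$ has an open cover $U_1,\dots,U_{d+c}$ with sections $s_i\colon U_i\to\mathcal P$. Take a subordinate partition of unity $\{t_i\}$ and define
\[
\phi=\sum_i t_i\cdot(\Phi\circ s_i)\colon\ Y\to A .
\]
Outside $U_1\cup\dots\cup U_c$, each value of $\phi$ is an affine combination of at most $d$ integer points. All such combinations lie in a countable union of affine subspaces of dimension less than $d$. Choose $q\in P$ outside this union, with all coordinates positive. The open set $N=\phi^{-1}(A\smallsetminus q)$ then satisfies $N\cup U_1\cup\dots\cup U_c=Y$.

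If $f\in\partial P$, then $f_e=0$ for some $e$, and $\phi_e(f,z)=0$ by (a). So the linear homotopy from $\phi$ to the projection $Y\to P$ keeps $\partial P\times Z$ away from $q$. It follows that $\partial P\times Z\subset N$. Moreover, the pull-back $\alpha\in H^d(Y,N)$ of a generator of $H^d(A,A\smallsetminus q)$ restricts to $[P]\times1$, where $[P]$ generates $H^d(P,\partial P)$.

By (b), the class $1\times u_i$ vanishes on $U_i$, and so lifts to $\tilde u_i\in H^*(Y,U_i)$. The product $\alpha\smile\tilde u_1\smile\dots\smile\tilde u_c$ lies in $H^*(Y,Y)=0$. Its image in $H^*(Y,\partial P\times Z)$ is $[P]\times(u_1\cdots u_c)$, which is nonzero by the K\"unneth formula. This is a contradiction.
\end{proof}

\begin{example}\label{ex:sieve}
For each $r\ge1$ we construct a family of $4r+6$ convex obstacles in $\R^3$, as in Example \ref{ex:shapes}, of complexity at least $r^2-1$.

Take a box with lid $[0,r+1]^2\times\{0\}$. Its other five faces are obstacles. Put $g(j)=j-j^2/(20r^2)$. For $1\le i,j\le r$, let $H_{ij}$ be the open axis-parallel square of side $1/10$ in the lid with centre $(i,g(j))$. The rest of the lid is the union of $2(r+1)$ closed strips, which are also obstacles.

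For $|s|<r$, let $D_s$ be the closed convex hull of the squares with $i-j=s$. It misses all the other squares. Since $g$ is increasing and strictly concave, the function $y-g'(j)x$ attains its maximum on $D_{i-j}$ only at the upper left corner of $H_{ij}$. Let $P$ be the simplex $\{f_{ij}\ge0,\ \sum f_{ij}=1\}$. For $f\in P$, cut off from $D_{i-j}$ the points where this function exceeds its maximum minus $\epsilon f_{ij}$. The truncated polygons are the last $2r-1$ obstacles.

For small $\epsilon>0$, the square $H_{ij}$ contains a free point exactly when $f_{ij}>0$. So a robot can always travel from a fixed point inside the box to a fixed point outside. The intersection numbers of its path with the squares $H_{ij}$ have sum $1$ and satisfy (a). Proposition \ref{prop:lower}, with $Z$ a point and $c=0$, gives the bound $r^2-1$.

The union of these obstacles is connected. Hence the same bound holds for a single connected obstacle of variable shape.
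\end{example}

\section{Motion planning for a robot in the plane}\label{sec:plane}

In this section we prove Theorem \ref{thm:plane}. By Example \ref{ex:shapes}, for the upper bound we may assume that the robot is a point.

A \emph{radial slit} is a compact segment, possibly a point, of an open ray from $0$ in $\C$. We use the following theorem of Koebe; see \cite[Chapter V]{Gol}. Let $D$ be a domain in the Riemann sphere $\widehat\C$ which contains $0$ and $1$ and has finitely many complementary components. Then there is a unique conformal map $f$ of $D$ onto the complement of finitely many disjoint radial slits such that
\[
f(0)=0,\qquad f'(0)=1,\qquad f(1)=\infty .
\]
The slits correspond bijectively to the complementary components of $D$.

Let $\mathcal K$ be the space of tuples $K=(K_0,\dots,K_m)$ of nonempty compact connected subsets of $\widehat\C$ such that $K_0=\{\infty\}$ and the points $0,1$ lie in one component $D(K)$ of $\widehat\C\smallsetminus\bigcup K_i$. We give $\mathcal K$ the spherical Hausdorff metric.

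Every complementary component of $D(K)$ meets the boundary of $D(K)$, and hence contains some $K_i$. So there are at most $m+1$ such components. Let $f_K\colon D(K)\to\Omega(K)$ be Koebe's map. Let $\theta(K)\in\R/2\pi\Z$ be the argument of the slit corresponding to the component that contains $\infty$.

The following is a form of Carath\'eodory's kernel theorem. We include the proof because the number of slits may change in the limit.

\begin{lemma}\label{lm:slit}
Suppose that $K^\nu\to K$ in $\mathcal K$. Then each compact subset of $\Omega(K)$ lies in $\Omega(K^\nu)$ for large $\nu$, and $f_{K^\nu}^{-1}\to f_K^{-1}$ uniformly on it. Moreover, $\theta(K^\nu)\to\theta(K)$.
\end{lemma}

\begin{proof}
It suffices to prove the claims for a subsequence of any given subsequence. Write $f_\nu$, $D_\nu$, $\Omega_\nu$ for the objects associated with $K^\nu$, and put $D=D(K)$. Each compact subset of $D$ lies in $D_\nu$ for large $\nu$.

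Univalent holomorphic functions with prescribed value and derivative at a point form a normal family. So we may assume that $f_\nu$ converges locally uniformly on $D\smallsetminus\{1\}$ to a univalent function $g$. The maximum principle for $1/f_\nu$ extends the convergence across $1$, with $g(1)=\infty$.

The complement of $\Omega_\nu$ consists of at most $m+1$ radial slits, which avoid fixed neighbourhoods of $0$ and $\infty$. We may assume that it converges to a finite union $S$ of radial slits. The set $\Omega'=\widehat\C\smallsetminus S$ is connected. By Hurwitz's theorem, each point of $g(D)$ has a neighbourhood contained in $\Omega_\nu$ for all large $\nu$. Thus $g(D)\subset\Omega'$.

The inverse maps $f_\nu^{-1}$ omit $\infty$ and are normalised at $0$. So we may also assume that they converge locally uniformly on $\Omega'$ to a univalent map $h$. Each point of $h(\Omega')$ has a neighbourhood contained in $D_\nu$ for large $\nu$, and hence lies outside $\bigcup K_i$. By connectedness $h(\Omega')\subset D$, and $g\circ h$ is the identity. Therefore $g(D)=\Omega'$. The uniqueness in Koebe's theorem gives $g=f_K$ and $h=f_K^{-1}$.

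Finally, let $\Sigma\subset\Omega(K)$ be a Jordan curve bounding a small neighbourhood of the slit that defines $\theta(K)$. The curve $h(\Sigma)$ separates $0$ from $\infty$. Hence so does $f_\nu^{-1}(\Sigma)$ for large $\nu$. Consequently the slit defining $\theta(K^\nu)$ lies in the chosen neighbourhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
For $j=1,\dots,m+1$, consider the closed ray from $0$ to $\infty$ with argument $\theta(K)+2\pi j/(m+2)$. Let $U_j\subset\mathcal K$ be the set of those $K$ for which this ray lies in $\Omega(K)$. The slit defining $\theta(K)$ meets none of the rays, and each of the at most $m$ remaining slits meets at most one. Hence the sets $U_j$ cover $\mathcal K$. By Lemma \ref{lm:slit}, the set $U_j$ is open, and the path
\[
\gamma_j(K)(t)=f_K^{-1}\Bigl(\frac{t}{1-t}\,e^{\,i\theta(K)+2\pi i j/(m+2)}\Bigr),\qquad t\in[0,1],
\]
from $0$ to $1$ in $D(K)$ depends continuously on $K\in U_j$.

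To a feasible input $(b,x,y)$ with $x\ne y$ assign the tuple $K\in\mathcal K$ with $K_i=(K_i(b)-x)/(y-x)$ for $i\ge1$. For $x=y$ take all $K_i=\{\infty\}$. This map $W\to\mathcal K$ is continuous, also at $x=y$, since $x$ has positive distance from the obstacles. On the preimage of $U_j$, the formula
\[
t\mapsto x+(y-x)\gamma_j(K)(t)
\]
defines a rule. We have $m+1$ rules, so the complexity is at most $m$.

For the lower bound, take an input $(o,x,y)$ of the problem with one point robot and $m$ point obstacles. Dilate it by a large factor depending continuously on the input. The result is a feasible input of the problem for discs. A solution of the latter, scaled back, solves the former. So the complexity for discs is at least the complexity for points, which equals $m$ by \cite[Theorem 4.1]{CFW2} with $n=1$.
\end{proof}

\section{Motion planning for a robot in 3-space: the cage}\label{sec:cage}

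Here we prove Theorem \ref{thm:main} for one robot. The construction will be used again in the next section.

Rescale so that $\rho+\sigma=2$. Then $2\sigma\le2$ and $2\rho\le4$. We identify obstacles with their centres. A finite set of obstacles is \emph{separated} if its mutual distances exceed $2$, and such a set is an admissible environment. A point is \emph{free} if its distance from every obstacle exceeds $2$.

\subsection*{Sealing a region}
A bounded region can be made inaccessible with a bounded number of obstacles, in a way that survives perturbation.

\begin{lemma}\label{lm:seal}
Let $O$ be a separated set, let $R\subset\R^3$ be compact, and let $R^+$ be the closed $1$-neighbourhood of $R$. One can add points of $R^+$ to $O$ to obtain a separated set $O'$ with the following property. After any sufficiently small displacement of the points of $O'$, no free path starting outside $R^+$ meets $R$. The number of added points is bounded in terms of the volume of the $2$-neighbourhood of $R$.
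\end{lemma}

\begin{proof}
Add free points of $R^+$ one at a time until none is left. The unit balls about the added points are disjoint, which bounds their number. The distance function $\delta$ to the resulting set $O'$ is at most $2$ on $R^+$.

An interior point $x$ of $R^+$ with $\delta(x)=2$ is a local maximum of $\delta$. The points of $O'$ nearest to $x$ cannot be coplanar, since otherwise moving $x$ perpendicularly away from their plane would increase $\delta$. So $x$ is the circumcentre of four non-coplanar points of $O'$, and there are only finitely many such $x$.

Surround those which lie in $R$ by small open balls, with closures in the interior of $R^+$ and with $\delta<2$ on their boundary spheres. These spheres, together with the part of $R$ outside the balls, form a compact set on which $\delta<2$. This set contains no free point after a small displacement. A free path starting outside $R^+$ therefore enters neither the balls nor the rest of $R$.
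\end{proof}

\subsection*{The cross-section}
Put $L=\sqrt3/2+1/\sqrt2$. Consider the four points
\[
(L,\pm\sqrt3/2),\qquad (L\pm1/2,\,0)
\]
and their images under rotations about the origin by multiples of $90^\circ$. Join two of these $16$ points if their distance is $1$. The resulting plane graph is a ring of four rhombi. Each rhombus is divided into two equilateral triangles, and the tips of consecutive rhombi are joined by an edge.

Every vertex has degree $3$, and non-adjacent vertices are at distance at least $3/2$. There are ten faces: the central face $F_0$, the triangles $F_1,\dots,F_8$, and the outer face $F_9$. Each triangle is adjacent to both $F_0$ and $F_9$.

Choose a proper vertex colouring $\chi$ with values in $\Z/3$. For instance, give the tips of the four rhombi the colours $0,1,0,1$ in turn, and use the two remaining colours inside each rhombus.

Now set
\[
\kappa=0.7,\quad a=\sqrt{4-\tfrac94\kappa^2}\approx1.702,\quad a'=\sqrt{4-\tfrac14\kappa^2}\approx1.969,\quad w=a+a'\approx3.671 .
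\]
Let $G$ be the above graph dilated by $w$. It lies in the interior of the disc $\Delta$ of radius $8$ about the origin. Let $\Omega$ be the set of points of the plane at distance more than $2$ from all vertices of $G$.

\begin{lemma}\label{lm:section}
Let $vu$ be an edge of $G$. Let $\nu$ be the segment of length $2.2$ perpendicular to this edge, whose midpoint lies on the edge at distance $a$ from $v$.
\begin{enumerate}
\item All points of $\nu$ are at distance more than $2$ from the vertices other than $u$ and $v$.
\item The ends of $\nu$ lie in $\Omega$, one in each of the two faces adjacent to $vu$.
\item Each face of $G$ contains exactly one component of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any other vertex is at distance at least $w$ from both $u$ and $v$. Hence it is at distance at least $w\sqrt3/2>3.17$ from the edge, which gives (1). The ends of $\nu$ are at distance at least $\sqrt{a^2+1.1^2}>2$ from $u$ and $v$, so they lie in $\Omega$. The segment $\nu$ meets no other edge. Indeed, a common point would be at distance more than $2$ from one end of that edge and at least $a$ from the other, whereas $2+a>w$. This proves (2).

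Consider the closed discs of radius $2$ about the vertices. Two of them meet exactly when the vertices are adjacent, since $w<4<3w/2$. No three meet, since $w/\sqrt3>2$. Their union contains $G$ and, by the nerve theorem, is homotopy equivalent to $G$. By Alexander duality $\Omega$ has ten components. Each of the ten faces contains at least one by (2), and (3) follows.
\end{proof}

\subsection*{The cage and its gates}
Let $N$ be a large integer and put $H=\kappa N$. The \emph{cage} of height $H$ is the set of obstacles
\[
o_{v,\ell}=(v,\kappa\ell)\in\R^2\times\R,\qquad v\text{ a vertex of }G,\quad 0\le\ell\le N,\quad \ell\equiv\chi(v)\pmod 3 .
\]
It is separated because $3\kappa>2$ and $w>2$. Denote its cardinality by $M(N)$.

For each $o_{v,\ell}$ with $\ell\ge3$ and each neighbour $u$ of $v$, we define a \emph{gate} with \emph{top vertex} $o_{v,\ell}$. It is the triangle with vertices
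\[
o_{v,\ell},\qquad o_{v,\ell-3},\qquad o_{u,\ell'},
\]
where $\ell'\in\{\ell-1,\ell-2\}$ is determined by $\ell'\equiv\chi(u)$. The gates lying over an edge of $G$ triangulate a vertical wall.

The sides of a gate have lengths $3\kappa$, $\sqrt{w^2+\kappa^2}$ and $\sqrt{w^2+4\kappa^2}$. So the triangle is acute, and its sides are shorter than $4$. Its circumcentre lies over the edge $vu$, at horizontal distance $a$ from $v$ and at height $\kappa(\ell-3/2)$. By the choice of $a$ and $a'$, its circumradius is exactly $2$.

When the obstacles are slightly displaced, we let the gates move with their vertices. We write $r_e$ for the circumradius of the gate $e$. The boundary of a gate never contains a free point. If $r_e=2$, then neither does the gate itself. Indeed, let $o_1,o_2,o_3$ be its vertices and $c$ its circumcentre. A convex combination $x=\sum\mu_io_i$ satisfies
\begin{equation}\label{eq:closed}
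\sum\mu_i|x-o_i|^2=r_e^2-|x-c|^2\le r_e^2 .
\end{equation}

The next lemma says that the gates can be operated independently.

\begin{lemma}\label{lm:indep}
Keep the obstacles $o_{v,\ell}$ with $\ell\le2$ fixed. The map sending the positions of the remaining obstacles of the cage to the collection of all circumradii $(r_e)$ is a local diffeomorphism at the initial position.
\end{lemma}

\begin{proof}
Each movable obstacle is the top vertex of exactly three gates, and the other vertices of these gates have smaller $\ell$. So the Jacobian matrix is block triangular, with one diagonal block of size $3\times3$ for each movable obstacle.

Write the circumcentre of a gate as $c=\sum\lambda_io_i$ with $\sum\lambda_i=1$. All $\lambda_i$ are positive, since the triangle is acute. Differentiate the equations $|o_i-c|^2=r^2$, multiply by $\lambda_i$ and add. This gives
\[
r\,dr=\sum\lambda_i\langle o_i-c,\,do_i\rangle .
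\]
Thus the rows of the diagonal block of $o_{v,\ell}$ are positive multiples of the vectors $(-a\xi,\,3\kappa/2)\in\R^2\times\R$, where $\xi$ runs over the unit vectors along the three edges at $v$. Three distinct points of a circle are affinely independent, so these rows are linearly independent.
\end{proof}

\subsection*{The flow polytope}
Apply Lemma \ref{lm:seal} to the two \emph{end zones}
\[
R=\Delta\times\bigl([-1,3]\cup[H-3,H+1]\bigr).
\]
This adds a bounded number of obstacles, all at heights at most $4$ or at least $H-4$. We keep them fixed from now on.

Let $\Gamma$ be the set of gates contained in $\R^2\times[10,H-10]$. Then $|\Gamma|\ge3M(N)-O(1)$. We take $N$ so large that there is a gate in $\Gamma$ over every edge of $G$. A gate over an edge between $F_i$ and $F_j$, with $i<j$, is directed from $F_i$ to $F_j$.

Let $A\subset\R^\Gamma$ be the affine space of \emph{unit flows}. It is defined by nine equations: the outflow minus the inflow equals $1$ at $F_0$ and $0$ at each of $F_1,\dots,F_8$. Put $P=A\cap[0,\infty)^\Gamma$.

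The gates from $\{F_0,\dots,F_i\}$ to $\{F_{i+1},\dots,F_9\}$ carry total flow $1$, so $P$ is compact. Every gate of $\Gamma$ belongs to a directed chain of gates from $F_0$ to $F_9$. Averaging the flows along all such chains gives a point of $P$ with positive coordinates. Moreover,
\begin{equation}\label{eq:dim}
\dim A\ge|\Gamma|-9\ge3M(N)-O(1).
\end{equation}

By Lemma \ref{lm:indep}, for small $\epsilon>0$ there are separated environments $b(f)$, continuous in $f\in P$, such that
\[
r_e=2+\epsilon f_e\quad\text{for }e\in\Gamma,\qquad r_e=2\quad\text{for all other gates}.
\]
They tend uniformly to the initial environment as $\epsilon\to0$. The robot starts at $x_0=(0,0,H/2)$, over $F_0$, and has to reach $y_0=(15,0,H/2)$, over $F_9$.

\begin{prop}\label{prop:cage}
If $\epsilon$ is small enough, then the following hold for all $f\in P$.
\begin{enumerate}
\item In the environment $b(f)$ there is a free path from $x_0$ to $y_0$. It can be chosen within distance $20$ of the axis of the cage and at heights between $9$ and $H-9$.
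\item For any free path $\gamma$ from $x_0$ to $y_0$, the intersection numbers $\Phi_e$ of $\gamma$ with the gates $e\in\Gamma$ form a vector $\Phi\in A\cap\Z^\Gamma$. This vector is locally constant in $(f,\gamma)$, and $\Phi_e=0$ whenever $f_e=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $e\in\Gamma$, let $\nu_e$ be the segment of length $2.2$ perpendicular to the gate $e$ and centred at its circumcentre. Consider first the initial environment. Every point of $\nu_e$ is at distance more than $2$ from all obstacles other than the vertices of $e$. For obstacles over the two ends of the underlying edge this holds because they differ more in height from the circumcentre than the corresponding vertices of $e$ do. For the other obstacles of the cage it follows from Lemma \ref{lm:section}(1). The sealing obstacles are too high or too low.

The set $\Omega\times[10,H-10]$ is free and contains $x_0$, $y_0$ and the ends of all $\nu_e$. By Lemma \ref{lm:section}(3), any two of these points lying over the same face can be joined inside this set. We can do so within distance $19$ of the axis, since $\Omega$ contains the complement of the disc of radius $10$. Fix finitely many such connecting paths.

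For small $\epsilon$, these paths and small balls about their ends remain free in $b(f)$. The displaced segment $\nu_e$ has its ends in these balls and stays at distance more than $2$ from the obstacles other than the vertices of $e$. Its distance from those vertices is $r_e$. Hence it is free whenever $f_e>0$. Since $f$ is a nonnegative unit flow, there is a directed chain of gates from $F_0$ to $F_9$ with all $f_e>0$. Following this chain gives the required path.

(2) The path avoids the boundaries of the gates, and its ends do not lie on them. So the intersection numbers are defined and locally constant. By \eqref{eq:closed} they vanish for every gate with $r_e=2$, including all gates outside $\Gamma$.

For $i\le8$, the gates over $\partial F_i$ form a $2$-chain bounded by two closed polygons, one in each end zone. The end zones are convex, so we can complete this chain to a $2$-cycle by cones lying in $R$. By Lemma \ref{lm:seal}, the path misses the cones. The winding number of the cycle about $y_0$ is $0$. Its winding number about $x_0$ is $1$ if $i=0$, and $0$ otherwise. The intersection number of $\gamma$ with the cycle is the difference of these winding numbers. The resulting nine equations are those defining $A$.
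\end{proof}

Given a large $m$, choose the largest $N$ for which $M(N)$ plus the bound on the number of sealing obstacles is at most $m$. Since $M(N+1)-M(N)\le16$, we have $M(N)\ge m-O(1)$. Place the spare obstacles far from the cage and from each other. Propositions \ref{prop:lower} and \ref{prop:cage}, with $Z$ a point, and the estimate \eqref{eq:dim} give
\[
T(1,m)\ge3m-O(1).
\]

\section{Collision-free motion of multiple robots among solid obstacles}\label{sec:many}

We now complete the proof of Theorem \ref{thm:main}. The upper bound is Proposition \ref{prop:upper} with $k=3$. For the lower bounds we use both hypotheses of Proposition \ref{prop:lower}: some robots escape from cages, while the others provide the cohomology classes. All constants implicit in $O(1)$ are absolute.

The following observation will ensure that our inputs are feasible. Let $\mathcal O\subset\R^3$ be a connected open set, at distance more than $4$ from the cages, the sealing obstacles and the robots attached to the cages. Suppose that the initial and final positions of the other robots and the spare obstacles are at mutual distances at least $10$, and that the closed balls of radius $4$ about them lie in $\mathcal O$. Removing finitely many disjoint closed balls does not disconnect $\mathcal O$. So these robots can move to their targets one at a time.

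\begin{proof}[Proof of \eqref{eq:main1}]
Let the first robot travel from $x_0$ to $y_0$ in the environments $b(f)$ of Section \ref{sec:cage}. If $m$ is too small to build a cage, regard all obstacles as spare and let $P$ be a point. In both cases $\dim A\ge3m-O(1)$.

Assume that $n\ge2$. Choose points $c$ and $c'$ far from the obstacles, from the first robot and from each other. The second robot travels from $c$ to $c'$. For $3\le j\le n$, the $j$-th robot travels from $c+10(j-2)\xi_j$ to $c'+10(j-2)\xi'_j$, where $\xi_j,\xi'_j\in S^2$. These directions range over $Z=(S^2)^{2(n-2)}$.

By Proposition \ref{prop:cage}(1) and the observation above, we obtain a map $\iota\colon P\times Z\to W$. The intersection numbers of the path of the first robot satisfy hypothesis (a).

Let $v_j,v'_j\in H^2(Z;\Q)$ be the generators corresponding to $\xi_j,\xi'_j$. The direction from the second robot to the $j$-th robot gives a homotopy between the maps $\xi_j,\xi'_j\colon\mathcal P\to S^2$. So $v_j-v'_j$ vanishes on $\mathcal P$. As in \cite{CFW1}, we use the squares of these differences:
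\[
\prod_{j=3}^n(v_j-v'_j)^2=(-2)^{n-2}\prod_{j=3}^nv_jv'_j\ne0 .
\]
Proposition \ref{prop:lower} yields $T(n,m)\ge3m+2(n-2)-O(1)$.
\end{proof}

To obtain four units of complexity from each robot we need obstacles forming large linked loops. Building these loops from ordinary chains of balls would waste obstacles, so we build them from cages.

\begin{proof}[Proof of \eqref{eq:main2}]
For $n\le16$ the claim follows from \eqref{eq:main1} after enlarging $C$. Let $n>16$.

\emph{The environment.} Let $\Lambda_1$ and $\Lambda_2$ be the boundaries of the squares
\[
[-2t,2t]\times[-2t,2t]\times\{0\}\qquad\text{and}\qquad[0,4t]\times\{0\}\times[-2t,2t].
\]
They form a Hopf link. Let $\Lambda_3,\Lambda_4$ be their translates by $(10t,0,0)$, and let $\Lambda$ be the union of the four squares. Take $4t=\kappa N+200$.

Along each of the $16$ edges of $\Lambda$ place a cage of height $\kappa N$. Do this so that one of its $16$ rows of obstacles lies on the edge, and the cage stops at distance $100$ from both ends of the edge. Apply Lemma \ref{lm:seal} to the union of the $32$ end zones and the parts of the edges between the end zones and the corners. The number of added obstacles is bounded independently of $N$.

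Choose $N$ as large as $m$ permits, as in Section \ref{sec:cage}, and put the spare obstacles far away. Then $16M(N)\ge m-O(1)$, and $t$ grows linearly with $m$. So for a suitable $C$, the hypothesis $m\ge Cn$ implies $t\ge100+10n$.

Near each cage, the sealing obstacles have heights at most $4$ or at least $H-4$, and the other cages are far away. Hence Proposition \ref{prop:cage} applies to each cage. Assign one of the first $16$ robots to each cage. Let $A$ and $P$ be the products of the $16$ flow spaces and of the $16$ flow polytopes. Then
\[
\dim A\ge48M(N)-O(1)\ge3m-O(1).
\]
Hypothesis (a) holds if we record, for each cage, the intersection numbers of its own robot with its gates.

For small $\epsilon$, no robot starting outside the $1$-neighbourhood of the sealed set can meet $\Lambda$. Indeed, each point of $\Lambda$ is either sealed or within distance $1.05$ of the initial position of an obstacle.

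\emph{The remaining robots.} For $16<j\le n$, let $T_j$ be the set of points at distance $100+10j$ from $\Lambda_1$ in the maximum norm. Let $T'_j$ be the analogous set for $\Lambda_3$. These sets are tori, at mutual distances at least $10$. Let the $j$-th robot travel from a point of $T_j$ to a point of $T'_j$, and put
\[
Z=\prod_{j=17}^n(T_j\times T'_j).
\]
All these inputs are feasible. To see this, use Proposition \ref{prop:cage}(1) for the first $16$ robots. For the others apply the observation above, with $\mathcal O$ the set of points at distance more than $50$ from $\Lambda$ in the maximum norm.

Let $\alpha_i\in H^1(\R^3\smallsetminus\Lambda;\Q)$ be the class given by the linking number with $\Lambda_i$. On $T_j$, the classes $\alpha_1,\alpha_2$ form a basis of $H^1$, while $\alpha_3,\alpha_4$ vanish. On $T'_j$, the classes $\alpha_3,\alpha_4$ form a basis, while $\alpha_1,\alpha_2$ vanish. Define
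\[
u_{ij}=\alpha_i|_{T_j}\times1-1\times\alpha_i|_{T'_j},\qquad 1\le i\le4,\quad 16<j\le n,
\]
and regard these as classes on $Z$.

The path of the $j$-th robot avoids $\Lambda$, so each $u_{ij}$ vanishes on $\mathcal P$. The $4(n-16)$ classes $u_{ij}$ form a basis of $H^1$ of the torus $Z$, so their product is nonzero. Proposition \ref{prop:lower} now gives
\[
T(n,m)\ge\dim A+4(n-16)\ge4n+3m-O(1).
\]
This finishes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
The families $\iota(P\times Z)$ used above are compact subsets of $W$. Hence all their inputs can be solved with a clearance bounded below by some $\delta>0$, depending on $n$ and $m$. The lower bounds therefore persist for algorithms which may refuse any input that has no solution of clearance $\delta$.
\end{remark}

\end{document}
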